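\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,fullpage}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\Db}{\sD^b}
\newcommand{\oD}{\overline{\sD}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
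\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\title{Unbounded global dimension in a derived equivalence class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite-dimensional algebra with eighteen simple modules which is derived equivalent to algebras of every odd global dimension at least nine. This gives a negative answer to a question of Kalck.
\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{1}
\tableofcontents
}

\section*{Introduction}

Derived equivalences allow one to replace an algebra by another whose modules may be much easier to understand. It is therefore important to know how much homological information survives the replacement. Global dimension is the first invariant to consider. It changes by at most one under a classical tilt \cite[III.3.4]{Happel}, and its finiteness is preserved by every derived equivalence \cite[12.5]{GR}. The estimate behind the second statement, however, depends on the length of the tilting complex, and a single algebra may have tilting complexes of arbitrarily large length.

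In 2016, Kalck asked whether this dependence can be removed. His question is recorded in \cite[Question 13.41]{Atlas}, and was taken up recently by Chang and Tang \cite[Problem 2]{CT}.

\begin{question}
Let $A$ be a finite-dimensional algebra of finite global dimension. Are the global dimensions of the finite-dimensional algebras derived equivalent to $A$ bounded?
\end{question}

In this article we show that they need not be.

\subsubsection*{Main results}

Let $\kk$ be a field which is not algebraic over a finite field; for instance, $\kk$ may be any field of characteristic zero.

\begin{introtheorem}\label{thm:A}
There is a finite-dimensional $\kk$-algebra $\Gamma$ of finite global dimension, with $18$ simple modules, which for every $n\geq 1$ is derived equivalent to a finite-dimensional algebra of global dimension exactly $2n+7$.
\end{introtheorem}

Arnesen, Laking and Pauksztello \cite{ALP} unfold complexes over a gentle algebra into words, and read off a basis of morphisms from the words. We give a similar description of maps from stalk complexes to string complexes \emph{with coefficients}. We take a gentle algebra with one cycle, place a second algebra $\Lambda$ at each vertex, and let an autoequivalence $\sigma$ of $\Db(\Lambda)$ act each time we go round the cycle. A basis morphism from a stalk complex to a string complex then contributes a whole space $\Hom(U,\Sigma^s\sigma^mV)$ in place of a copy of $\kk$, and the word determines both $s$ and $m$.

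For the word that matters here, the pairs $(s,m)$ are $(2m,m)$ with $m\geq0$. No negative powers of $\sigma$ occur. As a result, a tilting complex $T$ over $\Lambda$ gives a tilting complex over $\Gamma$ as soon as $\sigma$ raises cohomological degrees, measured using $T$, by at most two. The global dimension of the new endomorphism algebra records how far $\sigma$ \emph{lowers} degrees. Our second theorem lets us separate these two quantities.

\begin{introtheorem}\label{thm:B}
There are a triangular $\kk$-algebra $\Lambda$ with six simple modules, an autoequivalence $\sigma$ of $\Db(\Lambda)$ given by a tilting bimodule, and a $3$-spherical module $Z$, such that the objects $\sigma^iZ$, $i\in\bZ$, are pairwise orthogonal and are modules for $i\geq 0$.
\end{introtheorem}

The twists $t_i$ along these objects commute, and conjugation by $\sigma$ takes $t_i$ to $t_{i+1}$. Thus $\sigma$ is conjugate to $t_0^{-n}t_1t_2\cdots t_n\,\sigma$ for every $n$. The $n$ positive twists act on different objects, so together they raise degrees by at most two. The $n$ negative twists act on the same object, and lower its degree by $2n$.

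\subsubsection*{Applications and context}

We briefly place these results among earlier work.
\begin{itemize}
\item The Question has a positive answer for piecewise hereditary algebras \cite{HRS,Ladkani}. It also has one for gentle algebras, since their derived equivalence classes contain only finitely many Morita classes \cite{SZ}. Chang and Tang \cite{CT} determine all global dimensions in the derived equivalence class of a gentle algebra. They show that these need not form an interval, which settles a companion question of Kalck. To our knowledge, the boundedness question has remained open.
\item The number of simple modules alone does not bound the global dimension: Green's algebras \cite{Green} have two simple modules and arbitrarily large finite global dimension. In Theorem~\ref{thm:A} the whole derived category is fixed.
\item We use two ideas from elsewhere: the spherical twists of Seidel and Thomas \cite{ST}, and the lifting procedure from Iyama and Yang's silting reduction \cite{IY}. We prove the forms of the results of \cite{IY} that we need.
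\item In Section~\ref{sec:application} we deduce that one derived equivalence class can realise every global dimension at least ten, and that finitistic and self-injective dimensions are unbounded too.
\end{itemize}

The construction does not apply to algebraic extensions of finite fields, and we make no claim about them.

\section{Preliminaries and notation}\label{sec:prelim}

We fix a non-zero element $q\in\kk$ such that
\[
[m]:=1+q+\dots+q^{m-1}\neq 0\quad\text{for all } m\geq 1.
\]
In characteristic zero one can take $q=1$. Otherwise, take $q$ transcendental over the prime field. We work with left modules, and $(-)^*$ denotes the $\kk$-dual.

Let $A$ be a finite-dimensional algebra of finite global dimension. We identify the bounded derived category $\Db(A)$ of finitely generated modules with the homotopy category of bounded complexes of finitely generated projectives. The shift is $\Sigma$, and $\sD^{\leq m}(A)$ consists of the objects with no cohomology in degrees above $m$. The functor $\nu=\RHom_A(-,A)^*$ is a Serre functor \cite{Happel}: it is an autoequivalence, and there are natural isomorphisms
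\[
\Hom(U,V)^*\cong\Hom(V,\nu U).
\]
In particular, $\nu$ commutes with $\kk$-linear equivalences. Objects $U$ and $V$ are \emph{orthogonal} if $\Hom(U,\Sigma^jV)=0=\Hom(V,\Sigma^jU)$ for all $j$.

An object $T$ is a \emph{tilting complex} if $\Hom(T,\Sigma^jT)=0$ for $j\neq0$ and $T$ generates $\Db(A)$ as a thick subcategory. We put
\begin{align*}
\sU_T&=\{U\mid \Hom(T,\Sigma^jU)=0\text{ for all }j>0\},\\
\sH_T&=\{U\mid \Hom(T,\Sigma^jU)=0\text{ for all }j\neq0\}.
\end{align*}
Let $E=\End(T)^{\mathrm{op}}$. By Rickard's theorem \cite{Rickard}, there is an equivalence $\Db(A)\to\Db(E)$ sending $T$ to $E$. It identifies $\sH_T$ with the category of finitely generated $E$-modules. The algebra $E$ again has finite global dimension, and $\nu T$ is sent to $E^*$.

\begin{lemma}\label{lem:gldim}
Let $T$ be a tilting complex in $\Db(A)$ and put $d=\gldim\End(T)$. Then $\Hom(\nu T,\Sigma^dT)\neq0$, and $\Hom(U,\Sigma^jV)=0$ for all $U,V\in\sH_T$ and $j>d$.
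\end{lemma}

\begin{proof}
The second statement is clear. For the first, choose $E$-modules with $\Ext^d_E(U,V)\neq0$. Since $\Ext_E^{d+1}$ vanishes, this group stays non-zero when $U$ is replaced by its injective envelope and $V$ by its projective cover. Hence $\Ext_E^d(E^*,E)\neq0$.
\end{proof}

An object $Z$ is \emph{$3$-spherical} if $\nu Z\cong\Sigma^3Z$, and $\Hom(Z,\Sigma^jZ)$ is $\kk$ for $j=0,3$ and zero otherwise.

\begin{theorem}[{\cite[Section 2]{ST}}]\label{thm:twist}
If $Z$ is $3$-spherical, there is a triangle autoequivalence $t_Z$ of $\Db(A)$ such that, for each $U$, the object $t_ZU$ is the cone of the evaluation map
\[
\bigoplus_{j\in\bZ}\Hom(Z,\Sigma^jU)\otimes_\kk\Sigma^{-j}Z\longrightarrow U.
\]
\end{theorem}

It follows from this description that $t_ZZ\cong\Sigma^{-2}Z$, that $t_ZU\cong U$ if $U$ is orthogonal to $Z$, and that $\varphi t_ZU\cong t_{\varphi Z}\varphi U$ for every $\kk$-linear triangle autoequivalence $\varphi$.

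\begin{convention}
An equality between autoequivalences will mean that they induce the same permutation of the isomorphism classes of objects. This is all we shall need.
\end{convention}

\section{The algebra of coefficients}\label{sec:coefficients}

In this section we prove Theorem~\ref{thm:B}. All the computations reduce to Koszul complexes in two variables.

\subsection{Definition and Koszul complexes}

Let $R$ be the algebra generated by $x_1,x_2,y_1,y_2$ and $z$, subject to
\[
y_ix_i-q\,x_iy_i=z\qquad(i=1,2)
\]
and the condition that all other pairs of generators commute. It is a homogenised quantum Weyl algebra. We grade it by $\bZ^2$, with
\[
\deg x_i=(1,0)=:\varepsilon,\qquad \deg y_i=(-1,1),\qquad \deg z=(0,1).
\]
We call the first coordinate of the degree the \emph{weight}.

The algebra $R$ is an iterated Ore extension. Since $q\ne0$, it has the two bases
\[
\{x_1^{a_1}x_2^{a_2}z^cy_1^{b_1}y_2^{b_2}\}\quad\text{and}\quad\{y_1^{b_1}y_2^{b_2}z^cx_1^{a_1}x_2^{a_2}\}.
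\]
Hence $R$ is free over $\kk[x_1,x_2]$ and over $\kk[y_1,y_2]$, on either side. Write $xR=x_1R+x_2R$, and define $Rx$, $yR$ and $Ry$ similarly. We shall use the following two observations.
\begin{itemize}
\item[\textbf{(X)}] The monomials in $y_1,y_2,z$ form bases of $R/xR$ and $R/Rx$. These spaces therefore vanish in positive weights.
\item[\textbf{(Y)}] The monomials in $x_1,x_2,z$ form bases of $R/yR$ and $R/Ry$. These spaces therefore vanish in negative weights.
\end{itemize}

\begin{definition}
Let $W=\{0,1\}\times\{0,1,2\}\subset\bZ^2$. Define spaces of $W\times W$ matrices
\[
\Lambda=(R_{v-u})_{v,u\in W}\quad\text{and}\quad X=(R_{v-u+\varepsilon})_{v,u\in W}.
\]
Matrix multiplication makes $\Lambda$ an algebra and $X$ a $\Lambda$-bimodule.
\end{definition}

Each $R_{(a,b)}$ is finite-dimensional. It vanishes if $b<0$, or if $b=0$ and $a<0$, and $R_{(0,0)}=\kk$. Thus $\Lambda$ is a finite-dimensional triangular algebra with six simple modules, and
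\begin{equation}\label{eq:five}
\gldim\Lambda\leq5.
\end{equation}

A graded $R$-module $M$ restricts to a $\Lambda$-module $M|_W=\bigoplus_{u\in W}M_u$, and restriction is exact. For $u\in\bZ^2$, let $F_u$ be the free $R$-module on one generator of degree $u$, and put $P_u=F_u|_W$. The $P_u$ with $u\in W$ are the indecomposable projective $\Lambda$-modules, and for these we have $\Hom_\Lambda(P_u,M|_W)=M_u$. As a left module, $X=\bigoplus_{u\in W}P_{u-\varepsilon}$.

The Koszul complexes
\[
0\to F_{(1,b)}\to F_{(0,b)}^2\to F_{(-1,b)}
\quad\text{and}\quad
0\to F_{(-1,2)}\to F_{(0,1)}^2\to F_{(1,0)}
\]
resolve degree shifts of $R/Rx$ and $R/Ry$, respectively. Mapping them into a graded module $M$ gives complexes
\begin{align*}
K_x^b(M)&\colon\quad 0\to M_{(-1,b)}\to M_{(0,b)}^2\to M_{(1,b)}\to0,\\
K_y(M)&\colon\quad 0\to M_{(1,0)}\to M_{(0,1)}^2\to M_{(-1,2)}\to0.
\end{align*}
In the first, the maps are $m\mapsto(x_1m,x_2m)$ and $(m_1,m_2)\mapsto x_2m_1-x_1m_2$. In the second, $y_i$ replaces $x_i$. For $M=F_v$ these complexes have cohomology only in their last terms, where it is
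\begin{equation}\label{eq:cokernels}
(R/xR)_{(1,b)-v}\quad\text{and}\quad(R/yR)_{(-1,2)-v},
\end{equation}
respectively.

\subsection{A tilting bimodule}

Write $X^m$ for the $m$-th tensor power of $X$ over $\Lambda$, with $X^0=\Lambda$.

\begin{proposition}\label{prop:sigma}
The left module $X$ has projective dimension at most one, and $\sigma=X\Lotimes_\Lambda-$ is an autoequivalence of $\Db(\Lambda)$ with inverse $\RHom_\Lambda(X,-)$. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item if $M$ is a graded $R$-module and $K_x^b(M)$ is exact for $b=0,1,2$, then $\RHom_\Lambda(X,M|_W)$ is the $\Lambda$-module $\bigoplus_{u\in W}M_{u-\varepsilon}$;
\item for $m\geq0$, the $m$-th derived tensor power of $X$ is $X^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \textbf{(X)}, the cokernel of $F_{(0,b)}^2\to F_{(-1,b)}$ vanishes on $W$. Thus for $b=0,1,2$ we have a projective resolution
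\begin{equation}\label{eq:xres}
0\to P_{(1,b)}\to P_{(0,b)}^2\to P_{(-1,b)}\to0.
\end{equation}
The remaining summands of $X$ are the $P_{(0,b)}$. Hence $X$ has projective dimension at most one and generates $\Db(\Lambda)$.

Matrix multiplication gives a $\Lambda$-linear map $\bigoplus_{u\in W}M_{u-\varepsilon}\to\Hom_\Lambda(X,M|_W)$. If the $K_x^b(M)$ are exact, then \eqref{eq:xres} shows that this map is bijective and that $\Ext^1_\Lambda(X,M|_W)=0$. This proves (1).

By \eqref{eq:cokernels} and \textbf{(X)}, statement (1) applies to $F_v$ whenever $v$ has weight at most zero, and gives $\RHom_\Lambda(X,P_v)\cong P_{v+\varepsilon}$. Summing over $v\in W-\varepsilon$, we see that right multiplication gives an isomorphism $\Lambda\to\RHom_\Lambda(X,X)$. So $X$ is a tilting bimodule and $\sigma$ is an equivalence \cite{Happel}. Finally, $\sigma^mP_u\cong P_{u-m\varepsilon}$ is a module for all $u\in W$ and $m\geq0$, which proves (2).
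\end{proof}

\subsection{Spherical modules}

Let $O=\kk[x_1,x_2]$, and let $O_m$ be its part of degree $m$, which is zero for $m<0$. The algebra $R$ acts on $O$ as follows: $x_i$ acts by multiplication, $z$ acts as the identity, and
\[
y_1\cdot x_1^{a_1}x_2^{a_2}=[a_1]\,x_1^{a_1-1}x_2^{a_2},\qquad
y_2\cdot x_1^{a_1}x_2^{a_2}=[a_2]\,x_1^{a_1}x_2^{a_2-1},
\]
where $[0]=0$. For $i\geq0$ these formulas define a graded $R$-module $\widetilde Z_i$ whose component of degree $(a,b)$ is $O_{a+i-1}$. Put $Z_i=\widetilde Z_i|_W$. The module $Z_0$ is one-dimensional at the three vertices $(1,b)$ and zero at the other three.

\begin{lemma}\label{lem:derham}
For $i\geq1$, the complexes $K_x^b(\widetilde Z_i)$ and $K_y(\widetilde Z_i)$ are exact.
\end{lemma}

\begin{proof}
The first is $0\to O_{i-2}\to O_{i-1}^2\to O_i\to0$, a part of positive degree of the Koszul resolution of $\kk$ over $O$. The second is $0\to O_i\to O_{i-1}^2\to O_{i-2}\to0$. It is a homogeneous part of the tensor product of the two complexes $y_l\colon\kk[x_l]\to\kk[x_l]$, $l=1,2$. By the choice of $q$, each of these maps is surjective with kernel $\kk$. So the cohomology of the tensor product consists of the constants, which occur only for $i=0$.
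\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:B}.

\begin{proposition}\label{prop:spherical}
For $i\geq0$ we have $Z_i\cong\sigma^iZ_0$. Put $Z_i=\sigma^iZ_0$ for $i<0$. Then the objects $Z_i$, $i\in\bZ$, are $3$-spherical and pairwise orthogonal, and $\Sigma Z_{-1}$ is a module.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:derham} and Proposition~\ref{prop:sigma}(1) give $\sigma^{-1}Z_i\cong Z_{i-1}$ for $i\geq1$. Since $Z_0$ vanishes at the vertices $(0,b)$, the resolution \eqref{eq:xres} shows that $\RHom_\Lambda(X,Z_0)$ is concentrated in degree one. Thus $\Sigma Z_{-1}$ is a module.

Consider the map $F_{(1,0)}\to\widetilde Z_0$ sending the generator to $1$. It kills the image of $F_{(0,1)}^2$, and by \textbf{(Y)} the induced map from the cokernel is bijective on $W$. So there is an exact sequence
\[
0\to P_{(-1,2)}\to P_{(0,1)}^2\to P_{(1,0)}\to Z_0\to0.
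\]
Splicing it with \eqref{eq:xres} gives a projective resolution
\begin{equation}\label{eq:Zres}
0\to P_{(1,2)}\to P_{(0,2)}^2\to P_{(0,1)}^2\to P_{(1,0)}\to Z_0\to0.
\end{equation}
Consequently $\RHom_\Lambda(Z_0,M|_W)$ is the complex
\begin{equation}\label{eq:splice}
M_{(1,0)}\to M_{(0,1)}^2\to M_{(0,2)}^2\to M_{(1,2)},
\end{equation}
in degrees $0,\dots,3$, obtained by splicing $K_y(M)$ and $K_x^2(M)$ along $M_{(-1,2)}$. We consider three choices of $M$.

\smallskip\noindent\emph{Case 1: $M=\widetilde Z_0$.} The terms of \eqref{eq:splice} are $\kk,0,0,\kk$. So $Z_0$ has the self-extensions of a $3$-spherical object.

\smallskip\noindent\emph{Case 2: $M=\widetilde Z_i$ with $i\geq1$.} By Lemma~\ref{lem:derham}, the complex \eqref{eq:splice} is exact. So $\RHom_\Lambda(Z_0,Z_i)=0$.

\smallskip\noindent\emph{Case 3: $M=F_{(a,b)}$ with $(a,b)\in W$.} By \eqref{eq:cokernels} and \textbf{(Y)}, the complex $K_y(M)$ is exact. So \eqref{eq:splice} has cohomology only in degree three, where it is $(R/xR)_{(1-a,2-b)}$. By \textbf{(X)}, this space is zero if $a=0$, and has basis $z^{2-b}$ if $a=1$.

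\smallskip
By Case 3, the object $N=\Sigma^{-3}\nu Z_0$ is a module with the same dimension vector as $Z_0$, and $z$ induces isomorphisms $N_{(1,0)}\to N_{(1,1)}\to N_{(1,2)}$. Thus $N$ is generated by $N_{(1,0)}$, which is killed by $y_1$ and $y_2$ because $N_{(0,1)}=0$. By \eqref{eq:Zres}, $N$ is a quotient of $Z_0$, and so $N\cong Z_0$.

Hence $Z_0$ is $3$-spherical, and so is each $\sigma^iZ_0$. Applying powers of $\sigma$ to Case 2 gives $\RHom_\Lambda(Z_i,Z_j)=0$ for $i<j$. Serre duality then gives the same for $i>j$.
\end{proof}

\section{Tilting complexes over the algebra of coefficients}\label{sec:sawtooth}

Write $t_i$ for the twist along $Z_i$. By Proposition~\ref{prop:spherical} and the remarks after Theorem~\ref{thm:twist},
\begin{equation}\label{eq:relations}
t_iZ_i\cong\Sigma^{-2}Z_i,\qquad t_iZ_j\cong Z_j\ \ (i\neq j),\qquad t_it_j=t_jt_i,\qquad\sigma t_i=t_{i+1}\sigma.
\end{equation}
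For $U\in\Db(\Lambda)$, put $E_i(U)=\bigoplus_j\Hom(Z_i,\Sigma^jU)\otimes_\kk\Sigma^{-j}Z_i$.

\begin{lemma}\label{lem:filtration}
Let $\varphi=\prod_it_i^{c_i}$ be a finite product. Then $\varphi U$ is an iterated extension of $U$ and the objects
\[
\Sigma^{1-2l}E_i(U)\quad(0\leq l<c_i)\qquad\text{and}\qquad\Sigma^{2l}E_i(U)\quad(1\leq l\leq-c_i).
\]
\end{lemma}

\begin{proof}
We use induction on $\sum|c_i|$ and the triangle $E_i(U)\to U\to t_iU\to\Sigma E_i(U)$. If $c_i>0$, apply $\varphi t_i^{-1}$ to it. This exhibits $\varphi U$ as an extension of $\varphi t_i^{-1}U$ and $\Sigma^{1-2(c_i-1)}E_i(U)$. If $c_i<0$, apply $\varphi$. This exhibits $\varphi U$ as an extension of $\Sigma^{-2c_i}E_i(U)$ and $\varphi t_iU$.
\end{proof}

\begin{definition}
For $n\geq1$, let $g_n=t_0^{\,n}\,t_1^{\,n-1}\cdots t_{n-1}$ and $T_n=g_n\Lambda$. We also put $\Theta=\Sigma^2\sigma$.
\end{definition}

Each $T_n$ is a tilting complex, being the image of $\Lambda$ under an autoequivalence.

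\begin{proposition}\label{prop:onesided}
Let $n\geq1$ and $T=T_n$.
\begin{enumerate}[label=(\arabic*)]
\item We have $\Theta(\sU_T)\subseteq\sU_T$.
\item We have $\Hom(\sigma\nu T,\Sigma^jT)=0$ for $j>2n+4$.
\item There are orthogonal $3$-spherical objects $U,V\in\sH_T$ with $\sigma U\cong\Sigma^{2n+1}V$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:relations} we have $\sigma g_n=t_1^{\,n}t_2^{\,n-1}\cdots t_n\,\sigma$, and therefore
\[
\psi:=g_n^{-1}\sigma g_n=t_0^{-n}t_1t_2\cdots t_n\,\sigma.
\]
For $i\geq0$ the object $Z_i$ is a module, and for any $N$ we have
\begin{equation}\label{eq:CY}
\Hom(Z_i,\Sigma^jN)\cong\Hom(N,\Sigma^{3-j}Z_i)^*.
\end{equation}

(1) As $\sU_T=g_n\sD^{\leq0}(\Lambda)$, we must show that $\psi$ maps $\sD^{\leq0}(\Lambda)$ into $\sD^{\leq2}(\Lambda)$. The functor $\sigma$ preserves $\sD^{\leq0}(\Lambda)$. If $N\in\sD^{\leq0}(\Lambda)$, then \eqref{eq:CY} shows that $E_i(N)\in\sD^{\leq3}(\Lambda)$ for $i\geq0$. By Lemma~\ref{lem:filtration}, the object $t_0^{-n}t_1\cdots t_nN$ is an iterated extension of $N$, the $\Sigma E_i(N)$ with $1\leq i\leq n$, and the $\Sigma^{2l}E_0(N)$ with $1\leq l\leq n$. All of these lie in $\sD^{\leq2}(\Lambda)$.

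(2) The space in question is isomorphic to $\Hom(\nu\Lambda,\Sigma^j\psi^{-1}\Lambda)$. By \eqref{eq:CY}, the object $E_i(\Lambda)$ is a sum of copies of $\Sigma^{-3}Z_i$ for $i\geq0$. By Lemma~\ref{lem:filtration}, $\psi^{-1}\Lambda=\sigma^{-1}t_0^{\,n}t_1^{-1}\cdots t_n^{-1}\Lambda$ is therefore an iterated extension of $\sigma^{-1}\Lambda$ and copies of
\[
\Sigma^{-1}Z_{i-1}\quad(1\leq i\leq n)\qquad\text{and}\qquad\Sigma^{-3-2l}(\Sigma Z_{-1})\quad(0\leq l<n).
\]
Since $\sigma^{-1}\Lambda\in\sD^{\leq1}(\Lambda)$, the bound \eqref{eq:five} gives $\Hom(\nu\Lambda,\Sigma^j\sigma^{-1}\Lambda)=0$ for $j>6$. Each of the other objects has the form $\Sigma^{-r}Z$, with $Z$ a $3$-spherical module and $r\leq2n+1$. For these,
\[
\Hom(\nu\Lambda,\Sigma^{j-r}Z)\cong\Hom(\Lambda,\Sigma^{j-r-3}Z)
\]
vanishes unless $j=r+3\leq2n+4$. As $6\leq2n+4$, the claim follows.

(3) Take $U=g_n\Sigma Z_{-1}$ and $V=g_nZ_0$. They lie in $\sH_T$ because $\Sigma Z_{-1}$ and $Z_0$ are modules. By \eqref{eq:relations}, $U\cong\Sigma Z_{-1}$ and $V\cong\Sigma^{-2n}Z_0$. Hence $\sigma U\cong\Sigma Z_0\cong\Sigma^{2n+1}V$.
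\end{proof}

\section{String complexes with coefficients}\label{sec:strings}

We now define the algebra $\Gamma$ of Theorem~\ref{thm:A}, and describe the morphisms we need in terms of unfolded diagrams.

\subsection{A gentle algebra with coefficients}

Let $H$ be the gentle algebra given by
\[
\vcenter{\xymatrix@R=6mm@C=6mm{
& 0 \ar[dl]_{\alpha} & \\
1 \ar[rr]_{\beta} & & 2 \ar[ul]_{\gamma}
}}
\qquad\qquad \beta\alpha=0,\quad\gamma\beta=0,
\]
where paths are composed from right to left. It is one of Vossieck's derived-discrete algebras \cite{Vossieck}. From now on a \emph{path} means one of its seven non-zero paths
\[
e_0,\ e_1,\ e_2,\ \alpha,\ \beta,\ \gamma,\ \alpha\gamma.
\]
Let $\omega(p)\in\{0,1\}$ be the number of occurrences of $\gamma$ in the path $p$.

\begin{definition}\label{def:Gamma}
Let $\Gamma=\bigoplus_pX^{\omega(p)}p$, that is,
\[
\Gamma=\Lambda e_0\oplus\Lambda e_1\oplus\Lambda e_2\oplus\Lambda\alpha\oplus\Lambda\beta\oplus X\gamma\oplus X\alpha\gamma.
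\]
The product $(\xi p)(\xi'p')$ is $(\xi\otimes\xi')pp'$ if $pp'\neq0$ in $H$, and is zero otherwise.
\end{definition}

The last four summands form a nilpotent ideal with quotient $\Lambda^3$, so $\Gamma$ has $18$ simple modules. Put $\sD=\Db(\Gamma)$. Since $e_j\Gamma e_j=\Lambda$, the functor $N\mapsto e_jN$ from $\sD$ to $\Db(\Lambda)$ has left and right adjoints
\[
Q_j=\Gamma e_j\Lotimes_\Lambda-\qquad\text{and}\qquad J_j=\RHom_\Lambda(e_j\Gamma,-).
\]
We write $S_j\colon\Db(\Lambda)\to\sD$ for restriction along the $j$-th projection $\Gamma\to\Lambda^3\to\Lambda$.

\subsection{Homotopy strings and basic maps}

A \emph{direct homotopy string} is a finite or left infinite word $w=\cdots(p_3)(p_2)(p_1)$ whose letters are non-stationary paths $p_s\colon j_{s-1}\to j_s$ with $p_{s+1}p_s=0$. Its unfolded diagram is
\[
\xymatrix@C=12mm{\cdots\ar[r] & j_3\ar[r]^{p_3} & j_2\ar[r]^{p_2} & j_1\ar[r]^{p_1} & j_0.}
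\]
The associated string complex over $H$ has $He_{j_s}$ in degree $-s$, and its differentials are right multiplication by the letters; see \cite{BM,ALP}.

To add coefficients, put $m_s=\omega(p_1)+\dots+\omega(p_s)$. Let $B_w$ be the complex of $\Gamma$-$\Lambda$-bimodules with
\[
B_w^{-s}=\Gamma e_{j_s}\otimes_\Lambda X^{m_s}=\bigoplus_{u}X^{\omega(u)+m_s}u,
\]
where $u$ runs over the paths starting at $j_s$. We index these summands by the pairs $(u,s)$. For $s\geq1$, the differential maps the summand $(u,s)$ identically onto the summand $(up_s,s-1)$ if $up_s\neq0$, and kills it otherwise. This makes sense because $\omega(u)+m_s=\omega(up_s)+m_{s-1}$. By Proposition~\ref{prop:sigma}(2),
\begin{equation}\label{eq:layers}
B_w^{-s}\Lotimes_\Lambda V\cong Q_{j_s}\sigma^{m_s}V\quad\text{for }V\in\Db(\Lambda).
\end{equation}

\begin{definition}
A pair $(u,s)$ is a \emph{basic map} if the following conditions hold.
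\begin{itemize}
\item[\textbf{(B1)}] Either $s=0$ or $up_s=0$.
\item[\textbf{(B2)}] If $w$ has a letter $p_{s+1}$, then $u$ is not of the form $u'p_{s+1}$.
\end{itemize}
Let $\mathcal B_{j,w}$ be the set of basic maps $(u,s)$ for which $u$ ends at $j$.
\end{definition}

Over $H$, condition \textbf{(B1)} says that $u$ defines a chain map from a shift of the stalk complex $He_j$ to the string complex, and \textbf{(B2)} says that this map is not null-homotopic. In the terminology of \cite{ALP}, the basic maps are the graph maps and singleton single maps with this source. Here is the corresponding case of their basis theorem, with coefficients.

\begin{proposition}\label{prop:basis}
There is a homotopy equivalence of complexes of $\Lambda$-bimodules
\[
e_jB_w\simeq\bigoplus_{(u,s)\in\mathcal B_{j,w}}\Sigma^sX^{\omega(u)+m_s}.
\]
Consequently, for $U,V\in\Db(\Lambda)$, in the unbounded derived category $\sD(\Mod\Gamma)$ we have
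\[
\Hom(Q_jU,\,B_w\Lotimes_\Lambda V)\cong\bigoplus_{(u,s)\in\mathcal B_{j,w}}\Hom(U,\Sigma^s\sigma^{\omega(u)+m_s}V).
\]
\end{proposition}

\begin{proof}
The rule $(u,s)\mapsto(up_s,s-1)$ is a bijection from the pairs failing \textbf{(B1)} to the pairs failing \textbf{(B2)}, and it preserves the endpoint of $u$. No pair fails both conditions, because $p_{s+1}p_s=0$. Thus the non-basic pairs form a direct sum of contractible two-term complexes, and the basic maps form a complement with zero differential. The second statement follows by adjunction, since $U$ is compact.
\end{proof}

The following examples contain all the strings that we shall use.

\begin{example}\label{ex:simple}
Consider $w=(\gamma)(\beta)(\alpha)$, with unfolded diagram
\[
\xymatrix@C=12mm{0\ar[r]^{\gamma} & 2\ar[r]^{\beta} & 1\ar[r]^{\alpha} & 0.}
\]
The only basic map is $(e_0,0)$. So $B_w$ resolves the quotient $\Lambda e_0$ of $\Gamma e_0$, and $B_w\Lotimes_\Lambda V\cong S_0V$. Here $m_1=m_2=0$ and $m_3=1$. In the same way, the strings $(\gamma)(\beta)$ and $(\gamma)$ give $S_1V$ and $S_2V$.
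\end{example}

\begin{example}\label{ex:injective}
Consider $w=(\gamma)(\beta)(\alpha\gamma)$, with unfolded diagram
\[
\xymatrix@C=12mm{0\ar[r]^{\gamma} & 2\ar[r]^{\beta} & 1\ar[r]^{\alpha\gamma} & 2.}
\]
The basic maps are $(e_2,0)$ and $(\gamma,0)$. So $B_w$ resolves $\Gamma e_2/X\alpha\gamma$. Here $m_3=2$.
\end{example}

\begin{example}\label{ex:infinite}
Let $w_\infty=\cdots(\alpha\gamma)(\beta)(\alpha\gamma)(\beta)(\alpha)$. Its basic maps are the vertical arrows below, each of which is a separate map:
\[
\xymatrix@C=11mm@R=6mm{
& & 0\ar[d]^{\gamma} & & 0\ar[d]^{\gamma} & & 0\ar@{=}[d]\\
\cdots\ar[r]_{\beta} & 1\ar[r]_{\alpha\gamma} & 2\ar[r]_{\beta} & 1\ar[r]_{\alpha\gamma} & 2\ar[r]_{\beta} & 1\ar[r]_{\alpha} & 0.
}
\]
Indeed, the paths $e_1$ and $e_2$ always fail \textbf{(B1)}, while $\alpha$, $\beta$ and $\alpha\gamma$ always fail \textbf{(B2)}. Thus $\mathcal B_{1,w_\infty}$ and $\mathcal B_{2,w_\infty}$ are empty, and $\mathcal B_{0,w_\infty}$ consists of $(e_0,0)$ and the pairs $(\gamma,2r)$ with $r\geq1$. For the latter, $\omega(\gamma)+m_{2r}=r$.
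\end{example}

\subsection{The main theorem}

\begin{lemma}\label{lem:nine}
We have $\gldim\Gamma\leq9$.
\end{lemma}

\begin{proof}
Every simple $\Gamma$-module is $S_jV$ for some $j$ and some simple $\Lambda$-module $V$. By Example~\ref{ex:simple} and \eqref{eq:layers}, it is an iterated extension of objects $\Sigma^sQ_i\sigma^mV$ with $0\leq s\leq3$ and $m\in\{0,1\}$. By \eqref{eq:five} and Proposition~\ref{prop:sigma}, the object $\sigma^mV$ is represented by a complex of projectives in degrees $-6,\dots,0$. The functor $Q_i$ sends projectives to projectives, and the bound follows.
\end{proof}

We can now state Theorem~\ref{thm:A} in its precise form.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the algebra of Definition~\ref{def:Gamma} and put $P=\Gamma e_1\oplus\Gamma e_2$. For each $n\geq1$ there is an object $M_n\in\Db(\Gamma)$ such that $P\oplus M_n$ is a tilting complex and
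\[
\gldim\End(P\oplus M_n)=2n+7.
\]
\end{theorem}

\section{Proof of the main theorem}\label{sec:proof}

Let $\sP\subset\sD$ be the thick subcategory generated by $P$, and let $\oD=\sD/\sP$ be the Verdier quotient. An object lies in $\sP$ if and only if its minimal complex of projectives has all terms in $\add P$. In particular, $\sP$ contains the images of $Q_1$ and $Q_2$.

We first compute in $\oD$. We then lift $Q_0T_n$ to an object $M_n$ of $\sD$, and finally determine the global dimension.

\subsection{Morphisms and the Serre functor in the quotient}

Recall that $\Theta=\Sigma^2\sigma$.

\begin{proposition}\label{prop:quotient}
For $U,V\in\Db(\Lambda)$ we have
\[
\Hom_{\oD}(Q_0U,Q_0V)\cong\bigoplus_{r\geq0}\Hom(U,\Theta^rV).
\]
\end{proposition}

\begin{proof}
Let $\sL$ be the localising subcategory of $\sD(\Mod\Gamma)$ generated by $P$. By Lemma~\ref{lem:nine}, $\sD$ is the subcategory of compact objects of $\sD(\Mod\Gamma)$. Neeman's localisation theorem \cite[Theorem 2.1]{Neeman} then says that $\oD\to\sD(\Mod\Gamma)/\sL$ is fully faithful.

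Put $N=B_{w_\infty}\Lotimes_\Lambda V$. The inclusion of the term of degree zero gives a map $Q_0V\to N$. Its cone is a homotopy colimit of iterated extensions of shifts of the objects \eqref{eq:layers} with $s\geq1$. These have $j_s\in\{1,2\}$, so the cone lies in $\sL$.

By Proposition~\ref{prop:basis} and Example~\ref{ex:infinite}, we have $e_1N\cong0\cong e_2N$. So there are no non-zero maps from $\sL$ to $N$, and maps into $N$ are unchanged on passing to the quotient by $\sL$. Therefore $\Hom_{\oD}(Q_0U,Q_0V)\cong\Hom(Q_0U,N)$. The same proposition and example identify this space with the stated sum.
\end{proof}

\begin{proposition}\label{prop:serre}
We have $\nu\sP=\sP$, so $\nu$ induces an autoequivalence of $\oD$. For $U\in\Db(\Lambda)$ there is an isomorphism $\nu Q_0U\cong\Sigma Q_0\Theta\nu U$ in $\oD$.
\end{proposition}

\begin{proof}
Serre duality and adjunction give $\nu Q_j\cong J_j\nu$. We claim that
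\begin{equation}\label{eq:J}
J_2V\cong Q_1V,\qquad J_1\sigma V\cong Q_2V,\qquad J_0\sigma V\cong(\Gamma e_2/X\alpha\gamma)\Lotimes_\Lambda V.
\end{equation}
Let $(C,j)$ be one of the pairs $(\Gamma e_1,2)$, $(\Gamma e_2,1)$ and $(\Gamma e_2/X\alpha\gamma,0)$. The component at the vertex $i$ of the unit $C\Lotimes_\Lambda V\to J_j(e_jC\Lotimes_\Lambda V)$ is the map
\[
e_iC\Lotimes_\Lambda V\longrightarrow\RHom_\Lambda(e_j\Gamma e_i,\,e_jC\Lotimes_\Lambda V)
\]
adjoint to the multiplication $\mu\colon e_j\Gamma e_i\Lotimes_\Lambda e_iC\to e_jC$. For $(j,i)=(2,0)$ and $(j,i)=(0,1)$ both sides are zero. In the other seven cases $\mu$ is an isomorphism, corresponding to one of the factorisations
\[
\beta=e_2\cdot\beta=\beta\cdot e_1,\qquad
\alpha\gamma=e_1\cdot\alpha\gamma=\alpha\cdot\gamma=\alpha\gamma\cdot e_2,\qquad
\gamma=e_0\cdot\gamma=\gamma\cdot e_2.
\]
In these cases $e_j\Gamma e_i$ is $\Lambda$ or $X$, so tensoring with it is an equivalence, and the adjoint map is an isomorphism too. This proves \eqref{eq:J}.

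The first two isomorphisms in \eqref{eq:J} show that $\nu$ exchanges the essential images of $Q_1$ and $Q_2$. Hence $\nu\sP=\sP$. The third, together with Example~\ref{ex:injective} and \eqref{eq:layers}, gives $J_0\sigma V\cong\Sigma^3Q_0\sigma^2V$ in $\oD$. Now take $V=\sigma^{-1}\nu U$.
\end{proof}

\subsection{Lifting from the quotient}

The next lemma is part of silting reduction \cite[Section 3]{IY}. We include its short proof.

\begin{lemma}\label{lem:lift}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Every object of $\sD$ is isomorphic in $\oD$ to an object $M$ such that
\[
\Hom_\sD(M,\Sigma^jP)=0=\Hom_\sD(P,\Sigma^jM)\quad\text{for all }j>0.
\]
\item If $\Hom_\sD(M,\Sigma^jP)=0=\Hom_\sD(P,\Sigma^jN)$ for all $j>0$, then the map
\[
\Hom_\sD(M,\Sigma^jN)\to\Hom_{\oD}(M,\Sigma^jN)
\]
is injective for all $j>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start with any object $M$. Suppose $j>0$ is maximal with $\Hom(M,\Sigma^jP)\neq0$. Replace $M$ by the cocone of the map $M\to\Sigma^jP^r$ given by a basis of this space. The new object has no non-zero maps to $\Sigma^lP$ for $l\geq j$. After finitely many steps the first condition holds.

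Now suppose $j>0$ is maximal with $\Hom(P,\Sigma^jM)\neq0$. Replace $M$ by the cone of the map $\Sigma^{-j}P^r\to M$ given by a basis. Then $\Hom(P,\Sigma^lM)=0$ for $l\geq j$. The first condition is preserved, since $\Hom(\Sigma^{1-j}P,\Sigma^lP)=0$ for $l>0$. Again the process terminates. No step changes the isomorphism class in $\oD$.

(2) A map which vanishes in $\oD$ factors through a bounded complex $C$ with terms in $\add P$. Consider the triangle of brutal truncations $C^{\geq0}\to C\to C^{<0}\to\Sigma C^{\geq0}$. The hypotheses give $\Hom(M,C^{<0})=0$, and $\Hom(C^{\geq0},\Sigma^jN)=0$ for $j>0$. So the map is zero.
\end{proof}

For the rest of this section we fix $n\geq1$ and write $T=T_n$. Let $M=M_n$ be an object as in Lemma~\ref{lem:lift}(1) which is isomorphic to $Q_0T$ in $\oD$.

By Lemma~\ref{lem:nine}, the module $\nu P$ has a projective resolution of length at most nine. Applying $\nu^{-1}$ to an injective resolution of $P$ represents $\nu^{-1}P$ by a complex of projectives in degrees $0,\dots,9$. Both objects lie in $\sP$, by Proposition~\ref{prop:serre}. Passing to minimal complexes, we obtain the following.
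\begin{itemize}
\item[\textbf{(N)}] The objects $\nu P$ and $\nu^{-1}P$ are represented by complexes with terms in $\add P$, in degrees $-9,\dots,0$ and $0,\dots,9$, respectively.
\end{itemize}

\begin{proposition}\label{prop:tilting}
The object $P\oplus M$ is a tilting complex.
\end{proposition}

\begin{proof}
The thick subcategory it generates contains $\sP$ and $M$, and hence $Q_0T$. Since $T$ generates $\Db(\Lambda)$, it also contains $Q_0\Lambda=\Gamma e_0$. So it is all of $\sD$.

Let $j>0$. By the choice of $M$, the spaces $\Hom(P,\Sigma^jM)$ and $\Hom(M,\Sigma^jP)$ vanish. Serre duality and \textbf{(N)} then give
\begin{align*}
\Hom(P,\Sigma^{-j}M)^*&\cong\Hom(M,\Sigma^j\nu P)=0,\\
\Hom(M,\Sigma^{-j}P)^*&\cong\Hom(P,\Sigma^j\nu M)\cong\Hom(\nu^{-1}P,\Sigma^jM)=0.
\end{align*}
The second line also shows that Lemma~\ref{lem:lift}(2) applies with $N=\nu M$, as well as with $N=M$. Using Propositions~\ref{prop:quotient} and~\ref{prop:serre}, we get injections
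\begin{align*}
\Hom_\sD(M,\Sigma^jM)&\hookrightarrow\bigoplus_{r\geq0}\Hom(T,\Sigma^j\Theta^rT),\\
\Hom_\sD(M,\Sigma^{-j}M)^*\cong\Hom_\sD(M,\Sigma^j\nu M)&\hookrightarrow\bigoplus_{r\geq0}\Hom(T,\Sigma^{j+1}\Theta^{r+1}\nu T).
\end{align*}
Both $T$ and $\nu T$ lie in $\sU_T$, which is stable under $\Theta$ by Proposition~\ref{prop:onesided}(1). So both sums are zero.
\end{proof}

\subsection{The global dimension}

Put $d=\gldim\End(P\oplus M)$. The following two lemmas complete the proof of Theorem~\ref{thm:main}.

\begin{lemma}
We have $d\geq2n+7$.
\end{lemma}

\begin{proof}
For any $V\in\Db(\Lambda)$, there are no non-zero maps from $\sP$ to $S_0V$. So maps into shifts of $S_0V$ are the same in $\sD$ and in $\oD$. It follows that
\[
\Hom_\sD(M,\Sigma^jS_0V)\cong\Hom_\sD(Q_0T,\Sigma^jS_0V)\cong\Hom(T,\Sigma^jV).
\]
Hence $S_0$ maps $\sH_T$ into $\sH_{P\oplus M}$.

Now take $U,V\in\sH_T$ as in Proposition~\ref{prop:onesided}(3). Example~\ref{ex:simple} and \eqref{eq:layers} give a triangle
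\[
Q_0U\to S_0U\to\Sigma^3Q_0\sigma U\to\Sigma Q_0U
\]
in $\oD$. Since $U$ and $V$ are orthogonal, $\Hom(Q_0U,\Sigma^jS_0V)=0$ for all $j$. Therefore
\[
\Hom_\sD(S_0U,\Sigma^{2n+7}S_0V)\cong\Hom(\Sigma^3\sigma U,\Sigma^{2n+7}V)\cong\Hom(V,\Sigma^3V)\neq0.
\]
The claim follows from Lemma~\ref{lem:gldim}.
\end{proof}

\begin{lemma}
We have $d\leq2n+7$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gldim}, it suffices to show that $\Hom(\nu(P\oplus M),\Sigma^j(P\oplus M))=0$ for $j>2n+7$. Note that $2n+7\geq9$. By \textbf{(N)}, for all $j>9$ we have
\[
\Hom(\nu P,\Sigma^j(P\oplus M))=0\quad\text{and}\quad\Hom(\nu M,\Sigma^jP)\cong\Hom(M,\Sigma^j\nu^{-1}P)=0.
\]
The first equality shows that Lemma~\ref{lem:lift}(2) applies with $N=\Sigma^9\nu^{-1}M$. So for $j>9$ the remaining space $\Hom_\sD(\nu M,\Sigma^jM)$ embeds in
\[
\Hom_{\oD}(\Sigma Q_0\Theta\nu T,\Sigma^jQ_0T)\cong\Hom(\sigma\nu T,\Sigma^{j-3}T)\oplus\bigoplus_{r\geq1}\Hom(\nu T,\Sigma^{j-1}\Theta^{r-1}T).
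\]
The first summand vanishes for $j>2n+7$, by Proposition~\ref{prop:onesided}(2). For the others, recall that $\Theta^{r-1}T\in\sU_T$. Applying $g_n^{-1}$ turns each of them into a space $\Hom(\nu\Lambda,\Sigma^{j-1}L)$ with $L\in\sD^{\leq0}(\Lambda)$. By \eqref{eq:five}, this vanishes for $j>6$.
\end{proof}

\section{Application: Other values and other dimensions}\label{sec:application}

Tensoring with a small gentle algebra supplies the even values.

\begin{corollary}
There is a finite-dimensional $\kk$-algebra with $54$ simple modules which, for every $d\geq10$, is derived equivalent to an algebra of global dimension $d$.
\end{corollary}

\begin{proof}
Let $C_1$ be the path algebra of $\bullet\to\bullet\to\bullet$, and let $C_2$ be its quotient by the path of length two. These algebras are derived equivalent, and $\gldim C_i=i$. Let $\Gamma_n=\End(P\oplus M_n)^{\mathrm{op}}$. Tensor products over a field preserve derived equivalences \cite[Theorem 2.1]{Rickard2}, so each $\Gamma_n\otimes_\kk C_i$ is derived equivalent to $\Gamma\otimes_\kk C_1$.

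The simple $C_i$-modules are one-dimensional. Hence the simple modules over $\Gamma_n\otimes_\kk C_i$ are the tensor products of simple modules, and the K\"unneth formula for $\Ext$ gives $\gldim(\Gamma_n\otimes_\kk C_i)=2n+7+i$.
\end{proof}

For an algebra of finite global dimension, the finitistic dimension and the injective dimension of the regular module both equal the global dimension. Theorem~\ref{thm:main} therefore has the following further consequence.

\begin{corollary}
There is a derived equivalence class of finite-dimensional $\kk$-algebras on which the finitistic dimension and the self-injective dimension are everywhere finite, but unbounded. \qed
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ALP} K.~K.~Arnesen, R.~Laking and D.~Pauksztello, \emph{Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra}, J. Algebra \textbf{467} (2016), 1--46.

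\bibitem{BM} V.~Bekkert and H.~A.~Merklen, \emph{Indecomposables in derived categories of gentle algebras}, Algebr. Represent. Theory \textbf{6} (2003), 285--302.

\bibitem{CT} W.~Chang and Q.~Tang, \emph{Global-dimension spectra of gentle algebras}, arXiv:2611.12492.

\bibitem{GR} P.~Gabriel and A.~V.~Roiter, \emph{Representations of finite-dimensional algebras}, Encyclopaedia Math. Sci. 73, Springer, 1992.

\bibitem{Green} E.~L.~Green, \emph{Remarks on projective resolutions}, in: Representation theory II, Lecture Notes in Math. 832, Springer, 1980, 259--279.

\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{HRS} D.~Happel, I.~Reiten and S.~Smal\o, \emph{Piecewise hereditary algebras}, Arch. Math. \textbf{66} (1996), 182--186.

\bibitem{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

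\bibitem{Ladkani} S.~Ladkani, \emph{Bounds on the global dimension of certain piecewise hereditary categories}, J. Pure Appl. Algebra \textbf{212} (2008), 2140--2145.

\bibitem{Neeman} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

\bibitem{Rickard} J.~Rickard, \emph{Morita theory for derived categories}, J. London Math. Soc. (2) \textbf{39} (1989), 436--456.

\bibitem{Rickard2} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem{Atlas} J.~Schr\"oer, \emph{Atlas of finite-dimensional algebras}, online manuscript; numbering as cited in \cite{CT}.

\bibitem{SZ} J.~Schr\"oer and A.~Zimmermann, \emph{Stable endomorphism algebras of modules over special biserial algebras}, Math. Z. \textbf{244} (2003), 515--530.

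\bibitem{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem{Vossieck} D.~Vossieck, \emph{The algebras with discrete derived category}, J. Algebra \textbf{243} (2001), 168--176.

\end{thebibliography}

\end{document}
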